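\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\divg}{\operatorname{div}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[Weinstock inequality without curvature flow]{Weinstock inequality in hyperbolic space without curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the Weinstock inequality of Gu, Li and Wan for star-shaped mean convex domains in $\bH^n$, including the case of equality. The inverse mean curvature flow is replaced by the divergence theorem for one explicit vector field. The proof is the same for all $n\geq 3$ and does not use the isoperimetric inequality.
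\end{abstract}

\maketitle

\section{Introduction}\label{sec-1}

A basic shape optimization problem asks which domain of given boundary area has the largest first non-zero Steklov eigenvalue. Its history is told in the surveys \cite{GP17,CGGS24}.

For a bounded Lipschitz domain $\Omega$ with outward unit normal $\nu$, the Steklov eigenvalues $0=\sigma_0<\sigma_1\leq\sigma_2\leq\cdots$ are the numbers $\sigma$ for which
\[
\Delta u=0\ \text{ in }\Omega,\qquad \partial_\nu u=\sigma u\ \text{ on }\partial\Omega
\]
has a non-zero solution. In particular,
\begin{equation}\label{eq-rayleigh}
\sigma_1(\Omega)\int_{\partial\Omega}u^2\,d\mu\leq\int_\Omega|\nabla u|^2\,dv
\qquad\text{if $u\in H^1(\Omega)$ and }\int_{\partial\Omega}u\,d\mu=0.
\end{equation}

Weinstock \cite{Wei54} showed that the disk is optimal among simply connected plane domains. In $\mathbb{R}^n$, the ball is optimal among convex domains by Bucur, Ferone, Nitsch and Trombetti \cite{BFNT21}, and among star-shaped mean convex domains by Kwong and Wei \cite{KW23}. In hyperbolic space, Binoy and Santhanam \cite{BS14} treated the problem with prescribed volume, and the problem for convex domains of prescribed area was posed in \cite[Open Question 4.27]{CGGS24}.

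Gu, Li and Wan \cite{GLW24} answered this question for $n\geq4$ by the theorem below. The case $n=3$ was added in their sequel \cite{GLW26} and by Sun, Wang and Wang \cite{SWW26}. We call $\partial\Omega$ \emph{star-shaped} if it is a smooth radial graph over the sphere of directions at some point of $\Omega$, and \emph{mean convex} if its mean curvature $H=\divg_{\partial\Omega}\nu$ is non-negative.

\begin{thm}\label{main thm}
Let $\Omega\subset\bH^n$, $n\geq3$, be a smooth bounded domain whose boundary is star-shaped and mean convex. If $\Omega^*$ is a geodesic ball of the same boundary area, then
\[
\sigma_1(\Omega)\leq\sigma_1(\Omega^*),
\]
with equality exactly when $\Omega$ is a geodesic ball.
\end{thm}

The proofs in \cite{GLW24,GLW26,SWW26} all rest on a monotone quantity for the inverse mean curvature flow, on Gerhardt's existence and asymptotic theory for that flow \cite{Ger11}, and on the isoperimetric inequality. They also require delicate one-variable estimates, which depend on the dimension in \cite{GLW24,GLW26} and are made uniform in \cite{SWW26}. Gao, Wei and Zhou \cite{GWZ26} extended the theorem to smooth outward-minimizing domains by means of the weak flow.

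Our purpose is to prove Theorem \ref{main thm} with only the divergence theorem and elementary calculus. The argument also covers non-smooth domains without approximation.

\begin{cor}\label{main cor}
The conclusion of Theorem \ref{main thm} holds for every bounded Lipschitz domain $\Omega\subset\bH^n$, $n\geq3$, such that
\begin{equation}\label{eq-outward}
|\partial\Omega|\leq|\partial(\Omega\cup B)|\qquad\text{for every open geodesic ball $B$}.
\end{equation}
In particular, it holds for all bounded convex domains and all bounded outward-minimizing Lipschitz domains.
\end{cor}

As in the earlier proofs, the test functions of \cite{BS14} reduce the problem to a lower bound for $\int_{\partial\Omega}g^2\,d\mu$, where $g$ is a radial function. We compare $\Omega$ with the ball $B(\rho)$ on which these test functions have the same Dirichlet energy, and split $g^2-g(\rho)^2$ into its positive and negative parts. The divergence theorem \emph{inside} $\Omega$ bounds the boundary integral of the positive part from below. The divergence theorem \emph{outside} $\Omega$ bounds that of the negative part from above. Mass transplantation then compares the two bounds.

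This splitting takes the place of the flow and is the new step. The other ingredients have precedents. Mass transplantation is due to Weinberger \cite{Wei56}, and a weighted form is used in \cite{GLW26}. The interior estimate adapts one from \cite{BS14,GLW24}. The monotonicity statements in Proposition \ref{prop-g} are in \cite[Section 3]{GLW24}; we give shorter proofs. The exterior estimate is a calibration argument, related to the known fact that star-shaped mean convex Euclidean domains are outward minimizing (see \cite{FM22}). In \cite{GWZ26} the divergence theorem is applied outside $\Omega$ to a calibration produced by the weak flow. Finally, inequality \eqref{eq-three} below is akin to the three-term inequalities of \cite{KW23}.

Section \ref{sec-2} recalls the standard tools, with proofs. Section \ref{sec-3} contains the properties of $g$ that we need. In Section \ref{sec-4} we construct the exterior vector field and prove Theorem \ref{main thm} and Corollary \ref{main cor}.

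\section{Preliminaries}\label{sec-2}

Throughout, $n\geq3$, $\Omega\subset\bH^n$ is a bounded Lipschitz domain, $\Sigma=\partial\Omega$, and area means $(n-1)$-dimensional Hausdorff measure. In polar coordinates $(r,\theta)$ about an origin $O$, the metric is $dr^2+\lambda^2g_{\bS^{n-1}}$ with $\lambda=\sinh r$. Let $B(t)=\{r<t\}$ and $S(t)=\{r=t\}$, so that $|S(t)|=|\bS^{n-1}|\lambda(t)^{n-1}$. For a radial function $f$,
\begin{equation}\label{eq-div}
\divg(f\partial_r)=f'+mf,\qquad\text{where } m:=(n-1)\coth r.
\end{equation}

\subsection{The Steklov spectrum of geodesic balls}

Define
\[
g(r):=\frac{|B(r)|}{|S(r)|}=\frac1{\lambda(r)^{n-1}}\int_0^r\lambda(t)^{n-1}dt,
\qquad J:=\frac{g'}{g},
\qquad q:=(g')^2+(n-1)\frac{g^2}{\lambda^2}.
\]
Then $g$ is smooth on $[0,\infty)$ with $g(0)=0$ and $g'(0)=1/n$, so $q$ is positive and continuous on $[0,\infty)$. Differentiating twice gives
\begin{equation}\label{eq-ode}
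g'+mg=1,\qquad g''+mg'=(n-1)\frac{g}{\lambda^2}.
\end{equation}
Hence $q=\divg(gg'\partial_r)$, and
\begin{equation}\label{eq-energy}
\int_{B(t)}q\,dv=g(t)^2\,|S(t)|\,J(t).
\end{equation}

\begin{prop}[\cite{BS14}]\label{prop-ball}
For $t>0$ we have $\sigma_1(B(t))=J(t)$, with multiplicity $n$.
\end{prop}

\begin{proof}
By separation of variables, the spherical harmonics of degree $k$ give the eigenvalue $g_k'(t)/g_k(t)$, where $g_k$ is the positive solution of
$(\lambda^{n-1}g_k')'=k(k+n-2)\lambda^{n-3}g_k$ with $g_k\sim r^k$ at $0$. Here $g_0=1$, and $g_1=ng$ by \eqref{eq-ode}. For $k\geq2$, the function $\lambda^{n-1}(g_k'g-g_kg')$ vanishes at $0$ and has derivative $(k-1)(k+n-1)\lambda^{n-3}gg_k>0$. Thus $g_k'/g_k>J$.
\end{proof}

\subsection{Center of mass}

\begin{prop}[\cite{BS14}]\label{prop-test}
The origin $O$ can be chosen so that
\begin{equation}\label{eq-test}
\sigma_1(\Omega)\int_\Sigma g^2\,d\mu\leq\int_\Omega q\,dv.
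\end{equation}
\end{prop}

\begin{proof}
Put $G(r)=\int_0^rg$. Since $g(0)=0$ and $g\to\frac1{n-1}$ at infinity, the function $p\mapsto\int_\Sigma G(d(p,x))\,d\mu(x)$ is $C^1$ and tends to infinity with $p$. Let $O$ be a minimum point. The gradient vanishes there, which says that the Lipschitz functions $u_i=g(r)\theta_i$, $1\leq i\leq n$, have zero mean on $\Sigma$. Apply \eqref{eq-rayleigh} to each $u_i$ and add, using $\sum u_i^2=g^2$ and $\sum|\nabla u_i|^2=q$.
\end{proof}

\subsection{Mass transplantation}

We use Weinberger's argument for the measure $q\,dv$. Given the origin $O$, let $\rho>0$ be the radius determined by
\begin{equation}\label{eq-rho}
\int_{B(\rho)}q\,dv=\int_\Omega q\,dv.
\end{equation}
It exists by continuity, because $\Omega$ is bounded.

\begin{lem}\label{lem-mass}
Let $w$ be a continuous radial function such that $w/q$ is strictly increasing in $r$. If $\Omega\neq B(\rho)$, then $\int_\Omega w\,dv>\int_{B(\rho)}w\,dv$.
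\end{lem}

\begin{proof}
With $k=w(\rho)/q(\rho)$, the function $w-kq$ has the sign of $r-\rho$. By \eqref{eq-rho},
\[
\int_\Omega w\,dv-\int_{B(\rho)}w\,dv
=\int_\Omega(w-kq)\,dv-\int_{B(\rho)}(w-kq)\,dv
=\int_{\Omega\triangle B(\rho)}|w-kq|\,dv.
\]
This is positive, since distinct Lipschitz domains differ by a set of positive volume.
\end{proof}

\section{The volume-area ratio $g$}\label{sec-3}

\subsection{Analytic properties}

\begin{prop}\label{prop-g}
On $(0,\infty)$ the following hold.
\begin{enumerate}
\item[(i)] The functions $g'$ and $J$ are positive and strictly decreasing.
\item[(ii)] The functions $\lambda^2J$ and $|S(r)|J(r)$ are increasing.
\end{enumerate}
\end{prop}

\begin{proof}
(i) The substitution $\lambda(t)=s\lambda(r)$ in the definition of $g$ gives
\begin{equation}\label{eq-integral}
\frac g\lambda=\int_0^1\frac{s^{n-1}\,ds}{\sqrt{1+s^2\lambda^2}},
\qquad\text{so}\qquad
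mg=(n-1)\int_0^1s^{n-1}\sqrt{\frac{1+\lambda^2}{1+s^2\lambda^2}}\;ds.
\end{equation}
For $0<s<1$, the last integrand is strictly increasing in $r$ and less than $s^{n-2}$. Hence $g'=1-mg$ is strictly decreasing and positive, and therefore so is $J=g'/g$.

(ii) Let $\phi=\lambda^{n-3}g$. By \eqref{eq-ode} we have $(\lambda^{n-1}g')'=(n-1)\phi$, and thus
\[
\lambda^2J=\frac{\lambda^{n-1}g'}{\phi}=(n-1)\int_0^r\frac{\phi(r-s)}{\phi(r)}\,ds.
\]
By (i), $\phi'/\phi=(n-3)\coth r+J$ is decreasing. So for fixed $s$ the positive integrand increases with $r$, as does the interval of integration. Hence $\lambda^2J$ is increasing, and so is $\lambda^{n-3}\cdot\lambda^2J$.
\end{proof}

\begin{cor}\label{cor-ratio}
The functions $gg'/q$ and $mg^2/q$ are strictly increasing.
\end{cor}

\begin{proof}
Apply Proposition \ref{prop-g} to the identities
\[
\frac q{gg'}=J+\frac{n-1}{\lambda^2J},\qquad
\frac{mg^2}{q}=\Big(\frac1{g'}-1\Big)\frac{gg'}q.\qedhere
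\]
\end{proof}

\subsection{A geometric property}

We write $x_+=\max\{x,0\}$.

\begin{prop}\label{prop-inside}
For every $t\geq0$,
\begin{equation}\label{eq-inside}
\int_\Sigma\big(g^2-g(t)^2\big)_+\,d\mu\geq\int_{\Omega\setminus B(t)}\Big(2gg'+m\big(g^2-g(t)^2\big)\Big)\,dv.
\end{equation}
\end{prop}

\begin{proof}
Since $g$ is strictly increasing, $g^2-g(t)^2$ has the sign of $r-t$. Apply the divergence theorem in $\Omega$ to the Lipschitz field $(g^2-g(t)^2)_+\,\partial_r$, and use \eqref{eq-div} and $\la\partial_r,\nu\ra\leq1$.
\end{proof}

\section{The Weinstock inequality}\label{sec-4}

\subsection{The auxiliary vector field $Z$}

The hypotheses of Theorem \ref{main thm} enter only through the following lemma. Its conclusion involves no origin, so $\Sigma$ need not be star-shaped about its center of mass.

\begin{lem}\label{lem-outside}
Suppose that $\Sigma$ is smooth, star-shaped and mean convex. Then every compactly supported Lipschitz function $\varphi\geq0$ on $\bH^n$ satisfies
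\[
\int_\Sigma\varphi\,d\mu\leq\int_{\bH^n\setminus\Omega}|\nabla\varphi|\,dv.
\]
\end{lem}

\begin{proof}
Take polar coordinates $(s,\xi)$ about a point $P$ for which $\Omega=\{s<u(\xi)\}$, with $u$ smooth and positive. At the point $(u(\xi),\xi)$ of $\Sigma$, write
\[
\nu=a(\xi)\,\partial_s+\frac{T(\xi)}{\sinh u(\xi)},
\]
where $a>0$, $T$ is a vector field on $\bS^{n-1}$, and $a^2+|T|_{\bS^{n-1}}^2=1$. Extend $\nu$ to the unit vector field
\[
Z=a(\xi)\,\partial_s+\frac{T(\xi)}{\sinh s}\qquad\text{on }\bH^n\setminus\{P\}.
\]
As the volume element is $\sinh^{n-1}s\,ds\,d\xi$, we have
\[
\sinh s\,\divg Z=(n-1)\,a(\xi)\cosh s+(\divg_{\bS^{n-1}}T)(\xi),
\]
which is increasing in $s$. On $\Sigma$ we have $Z=\nu$, and $|Z|\equiv1$ gives
\[
\divg Z=\divg_\Sigma\nu+\la\nabla_\nu Z,Z\ra=H\geq0.
\]
Hence $\divg Z\geq0$ on all of $\bH^n\setminus\Omega$. The divergence theorem on this set yields
\[
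\int_\Sigma\varphi\,d\mu=-\int_{\bH^n\setminus\Omega}\big(\la\nabla\varphi,Z\ra+\varphi\divg Z\big)\,dv\leq\int_{\bH^n\setminus\Omega}|\nabla\varphi|\,dv.\qedhere
\]
\end{proof}

\subsection{An inequality from the divergence theorem}

\begin{prop}\label{prop-key}
Let $\Omega$ be as in Theorem \ref{main thm}, and assume that it is not a geodesic ball. For any origin $O$, with $\rho$ given by \eqref{eq-rho},
\begin{equation}\label{eq-key}
\int_\Sigma g^2\,d\mu>g(\rho)^2\max\big\{|S(\rho)|,\,|\Sigma|\big\}.
\end{equation}
\end{prop}

\begin{proof}
By Corollary \ref{cor-ratio}, Lemma \ref{lem-mass} applies to $w=gg'$ and to $w=mg^2$. So \eqref{eq-inside} with $t=0$ gives
\[
\int_\Sigma g^2\,d\mu\geq\int_\Omega(2gg'+mg^2)\,dv>\int_{B(\rho)}(2gg'+mg^2)\,dv=g(\rho)^2|S(\rho)|,
\]
where the last step uses $2gg'+mg^2=\divg(g^2\partial_r)$.

Next, take $t=\rho$ in \eqref{eq-inside} and discard the non-negative term containing $m$:
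\begin{equation}\label{eq-plus}
\int_\Sigma\big(g^2-g(\rho)^2\big)_+\,d\mu\geq\int_{\Omega\setminus B(\rho)}2gg'\,dv.
\end{equation}
Lemma \ref{lem-outside} with $\varphi=(g(\rho)^2-g^2)_+$ gives
\begin{equation}\label{eq-minus}
\int_\Sigma\big(g(\rho)^2-g^2\big)_+\,d\mu\leq\int_{B(\rho)\setminus\Omega}2gg'\,dv.
\end{equation}
Subtracting \eqref{eq-minus} from \eqref{eq-plus}, we obtain
\begin{equation}\label{eq-three}
\int_\Sigma g^2\,d\mu-g(\rho)^2|\Sigma|\geq\int_\Omega2gg'\,dv-\int_{B(\rho)}2gg'\,dv.
\end{equation}
The right side is positive by Lemma \ref{lem-mass}.
\end{proof}

\subsection{Proof of Theorem \ref{main thm}}

If $\Omega$ is a geodesic ball, it is congruent to $\Omega^*$ and equality holds. Suppose it is not, and let $R$ be the radius of $\Omega^*$, so that $|\Sigma|=|S(R)|$. For any origin, \eqref{eq-rho}, \eqref{eq-energy} and \eqref{eq-key} give the first inequality in
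\begin{equation}\label{eq-final}
\frac{\int_\Omega q\,dv}{\int_\Sigma g^2\,d\mu}
<\frac{|S(\rho)|\,J(\rho)}{\max\{|S(\rho)|,\,|S(R)|\}}
\leq J(R).
\end{equation}
The second follows from Proposition \ref{prop-g}: if $\rho\geq R$ then $J(\rho)\leq J(R)$, and if $\rho\leq R$ then $|S(\rho)|J(\rho)\leq|S(R)|J(R)$. Now choose the origin of Proposition \ref{prop-test}. By \eqref{eq-test}, \eqref{eq-final} and Proposition \ref{prop-ball}, we conclude that $\sigma_1(\Omega)<J(R)=\sigma_1(\Omega^*)$. \qed

\begin{rmk}
Two refinements of Theorem \ref{main thm} from \cite{GLW24,SWW26} follow as well.

(a) Let $|B(R_0)|=|\Omega|$. By \eqref{eq-integral} and Proposition \ref{prop-g}(i), $q$ is strictly decreasing, so Lemma \ref{lem-mass} with $w=1$ gives $\rho\leq R_0$. Hence, for $\Omega$ not a ball, \eqref{eq-test} and \eqref{eq-key} yield
\[
|\Sigma|\,\sigma_1(\Omega)<|S(\rho)|\,J(\rho)\leq|S(R_0)|\,\sigma_1(B(R_0)).
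\]

(b) Verma \cite{Ver21} showed that every smooth bounded domain admits an origin for which
\[
\int_\Sigma g^2\,d\mu\leq\frac1{n-1}\sum_{i=1}^{n-1}\frac1{\sigma_i(\Omega)}\int_\Omega q\,dv.
\]
Since \eqref{eq-final} holds for every origin, $\sum_{i=1}^{n-1}\sigma_i(\Omega)^{-1}>\sum_{i=1}^{n-1}\sigma_i(\Omega^*)^{-1}$ unless $\Omega$ is a geodesic ball.
\end{rmk}

\subsection{Proof of Corollary \ref{main cor}}

Every step in the proof of Theorem \ref{main thm} other than \eqref{eq-minus} is valid for all bounded Lipschitz domains. So it suffices to derive \eqref{eq-minus} from \eqref{eq-outward}. Since $\partial(\Omega\cup B(t))\subset(\Sigma\setminus B(t))\cup(S(t)\setminus\Omega)$, condition \eqref{eq-outward} implies
\[
|\Sigma\cap B(t)|\leq|S(t)\setminus\Omega|\qquad\text{for all }t>0.
\]
Multiply by $2g(t)g'(t)$ and integrate over $0<t<\rho$. By Fubini's theorem, the result is \eqref{eq-minus}.

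It remains to check \eqref{eq-outward} in the two special cases. By definition, the perimeter of an outward-minimizing domain is at most that of any bounded set containing it. This gives \eqref{eq-outward}, because the perimeter of a set is at most the area of its boundary, with equality for Lipschitz domains.

A bounded convex domain $\Omega$ is Lipschitz, and the nearest point projection onto $\overline\Omega$ does not increase distances \cite[Proposition II.2.4]{BH99}. For $x\in\Sigma$, the outward ray from $x$ normal to a supporting hyperplane projects to $x$, and it meets $\partial(\Omega\cup B)$. Thus the projection maps $\partial(\Omega\cup B)$ onto $\Sigma$, and \eqref{eq-outward} follows. \qed

\begin{thebibliography}{99}

\bibitem{BS14} Binoy and G. Santhanam, \emph{Sharp upperbound and a comparison theorem for the first nonzero Steklov eigenvalue}, J. Ramanujan Math. Soc. \textbf{29} (2014), 133--154.

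\bibitem{BH99} M. R. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, Berlin, 1999.

\bibitem{BFNT21} D. Bucur, V. Ferone, C. Nitsch and C. Trombetti, \emph{Weinstock inequality in higher dimensions}, J. Differential Geom. \textbf{118} (2021), 1--21.

\bibitem{CGGS24} B. Colbois, A. Girouard, C. Gordon and D. Sher, \emph{Some recent developments on the Steklov eigenvalue problem}, Rev. Mat. Complut. \textbf{37} (2024), 1--161.

\bibitem{FM22} M. Fogagnolo and L. Mazzieri, \emph{Minimising hulls, $p$-capacity and isoperimetric inequality on complete Riemannian manifolds}, J. Funct. Anal. \textbf{283} (2022), Paper No. 109638.

\bibitem{GWZ26} C. Gao, Y. Wei and R. Zhou, \emph{Weinstock inequalities for outward-minimizing domains}, arXiv:2608.11841.

\bibitem{Ger11} C. Gerhardt, \emph{Inverse curvature flows in hyperbolic space}, J. Differential Geom. \textbf{89} (2011), 487--527.

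\bibitem{GP17} A. Girouard and I. Polterovich, \emph{Spectral geometry of the Steklov problem}, J. Spectr. Theory \textbf{7} (2017), 321--359.

\bibitem{GLW24} P. Gu, H. Li and Y. Wan, \emph{Weinstock inequality in hyperbolic space}, arXiv:2409.02766.

\bibitem{GLW26} P. Gu, H. Li and Y. Wan, \emph{Weinstock inequality in hyperbolic space II}, arXiv:2608.11849.

\bibitem{KW23} K.-K. Kwong and Y. Wei, \emph{Geometric inequalities involving three quantities in warped product manifolds}, Adv. Math. \textbf{430} (2023), Paper No. 109213.

\bibitem{SWW26} J. Sun, L. Wang and T. Wang, \emph{The Weinstock inequality for convex domains in hyperbolic space}, arXiv:2608.10771.

\bibitem{Ver21} S. Verma, \emph{An isoperimetric inequality for the harmonic mean of the Steklov eigenvalues in hyperbolic space}, Arch. Math. (Basel) \textbf{116} (2021), 193--201.

\bibitem{Wei56} H. F. Weinberger, \emph{An isoperimetric inequality for the $N$-dimensional free membrane problem}, J. Rational Mech. Anal. \textbf{5} (1956), 633--636.

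\bibitem{Wei54} R. Weinstock, \emph{Inequalities for a classical eigenvalue problem}, J. Rational Mech. Anal. \textbf{3} (1954), 745--753.

\end{thebibliography}
\end{document}
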